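# The real and the imaginary part of the Iwasawa projection on the complex crown

Claude

*Autonomous unpublished manuscript*

## Abstract

We sharpen the complex convexity theorem of Gindikin and Krötz in two ways. The real part of $\log a(K\exp(iX))$ is confined to an explicit polytope, and for the classical groups we determine it exactly up to the Weyl group. For all groups, the imaginary part becomes the linear projection $\mathfrak p\to\mathfrak a$ after an analytic change of variables. We apply this to the boundary growth of $a$ and to horospherical sections of invariant Stein domains.

## Introduction

Let $G=NAK$ be a connected non-compact semisimple Lie group inside a complexification $G_{\mathbb C}$. Our questions split over the simple factors, so we take $G$ simple. Let $\Sigma$ be the restricted root system and $\mathcal W$ its Weyl group. Put
$$\Omega=\{X\in\mathfrak a:\ |\alpha(X)|<\pi/2\ \text{ for all }\alpha\in\Sigma\},\qquad \mathrm{co}(X)=\mathrm{conv}(\mathcal WX).$$
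The Iwasawa projection $\log a$ extends holomorphically to the crown $\Xi=G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C}$ of [AkGi90]. The main result of [GiKr02] reads as follows.

**Theorem.** (Gindikin–Krötz) *For $X\in\Omega$ one has*
$$a(G\exp(iX))\subseteq A\exp(i\,\mathrm{co}(X)).\tag{1}$$

The closest later results known to us are these:

- $\operatorname{Im}\log a(K\exp(iX))$ is all of $\mathrm{co}(X)$ (Krötz–Otto [KrOt06]).
- $\sup_{k\in K,\,\alpha\in\Sigma}|a(k\exp(iX))^\alpha|$ grows at most like some power of $1/\mathrm{dist}(X,\partial\Omega)$ (Simon [Si24, Th. 2]).

We first ask what should replace the factor $A$ in (1). Since $a(g)^{-1}a(g\exp(iX))\in a(K\exp(iX))$, this means finding the set
$$\mathcal R(X)=\operatorname{Re}\log a(K\exp(iX)).$$

The answer involves Kostant's cascade $\mathcal B\subseteq\Sigma^+$ of strongly orthogonal roots. Let $\gamma$ be the highest root, $w_0$ the longest element of $\mathcal W$, and $\mathcal C$ the cone spanned by the positive coroots. Let $\Omega^+$ be the set of dominant elements of $\Omega$. For $X\in\Omega^+$ define
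$$c(X)=\frac12\sum_{\beta\in\mathcal B}f(\beta(X))\,\beta^\vee,\qquad \tilde c(X)=\frac{f(\gamma(X))}{2\gamma(X)}\,(X-w_0X),\qquad f(t)=-\log\cos t,$$
with $\tilde c(0)=0$.

**Theorem A.** (Convexity of the real part) *Let $X\in\Omega^+$.*

(i) *For every $G$ one has $\mathcal R(X)\subseteq\mathcal C$ and $\mathrm{co}(c(X))\subseteq\mathcal W\mathcal R(X)\subseteq\mathrm{co}(\tilde c(X))$.*

(ii) *If $G$ is classical, of type $G_2$, or of real rank one, then*
$$\mathcal W\mathcal R(X)=\mathrm{co}(c(X)).$$

For the groups in (ii), the inclusion (1) thus improves to
$$a(g\exp(iX))\in a(g)\exp\big(\mathcal C\cap\mathrm{co}(c(X))\big)\exp(i\,\mathrm{co}(X))\qquad(g\in G),$$
and no smaller $\mathcal W$-invariant set can replace $\mathrm{co}(c(X))$.

For the remaining exceptional groups the same inclusion holds with $\tilde c$ in place of $c$. We have not been able to decide whether (ii) holds for them. Still, (i) gives the exact value $1/\cos\gamma(X)$ of the supremum in Simon's estimate for every $G$.

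Our second result describes the imaginary part as a map, where [GiKr02] and [KrOt06] describe its image. Write $\hat\Omega=\mathrm{Ad}(K)\Omega$, and let $p_{\mathfrak a}:\mathfrak p\to\mathfrak a$ be the orthogonal projection.

**Theorem B.** (Linearization of the imaginary part) *For every $G$ there is a real analytic diffeomorphism $\Psi$ of $\hat\Omega$, preserving each $K$-orbit, such that*
$$\operatorname{Im}\log a(\exp(i\Psi(Y)))=p_{\mathfrak a}(Y)\qquad(Y\in\hat\Omega).$$

Combined with Kostant's linear convexity theorem, this contains both (1) and the theorem of Krötz and Otto. It is the counterpart on the crown of Duistermaat's theorem [Du84] on the real Iwasawa projection, and we use his homotopy method.

For a non-empty open convex $\mathcal W$-invariant set $\omega\subseteq\Omega$, let $\Xi(\omega)=G\exp(i\omega)K_{\mathbb C}/K_{\mathbb C}$. In [GiKr02] it is shown that $a$ maps $\Xi(\omega)$ onto $A\exp(i\omega)$. Theorem B gives more.

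**Theorem C.** *Every fiber of $a:\Xi(\omega)\to A\exp(i\omega)$ is diffeomorphic to $\mathbb R^{2\dim N}$. The $N$-invariant holomorphic functions on $\Xi(\omega)$ are exactly the pull-backs of the holomorphic functions on $A\exp(i\omega)$.*

## 1. Notation

We may take $G_{\mathbb C}$ simply connected. Let $\theta$ be the Cartan involution, extended holomorphically, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Write $g=n(g)a(g)\kappa(g)$ for $g\in G$. Let $\mathfrak a^+$ be the closed positive chamber and $\rho$ the usual half sum of positive roots. For $r,r'\in\mathfrak a^+$ one has $r'\in\mathrm{co}(r)$ if and only if $r-r'\in\mathcal C$.

The cascade is defined recursively (cf. [Kos12]). It consists of the highest roots of the irreducible components, together with the cascade of the subsystem orthogonal to them. No sum or difference of two distinct members is a root.

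Besides (1), we use the following known results.

- The map $[g,Y]\mapsto g\exp(iY)K_{\mathbb C}$ is an analytic diffeomorphism of $G\times_K\hat\Omega$ onto the open set $\Xi$ [AkGi90].
- $\Xi$ is the component of the base point in $\bigcap_{g\in G}gN_{\mathbb C}A_{\mathbb C}K_{\mathbb C}/K_{\mathbb C}$ [Ba03, Hu02, Ma03]. Hence $n$ and $\log a$ extend to holomorphic maps $\Xi\to N_{\mathbb C}$ and $\Xi\to\mathfrak a_{\mathbb C}$.
- For $H\in\mathfrak a$ one has $p_{\mathfrak a}(\mathrm{Ad}(K)H)=\log a(K\exp H)=\mathrm{co}(H)$ [Kos73].
- The integral $\int_Ka(kz)^{\rho+\lambda}\,dk$ is a $\mathcal W$-invariant function of $\lambda\in\mathfrak a_{\mathbb C}^*$. For $z\in G/K$ this is due to Harish-Chandra [He84, Ch. IV, Th. 4.3]. It extends to $z\in\Xi$ by holomorphy.

From the definitions,
$$\log a(gz)=\log a(g)+\log a(\kappa(g)z)\qquad(g\in G,\ z\in\Xi).\tag{1.1}$$

Finite-dimensional $G_{\mathbb C}$-modules carry an inner product $(\cdot,\cdot)$ for which $\mathfrak k+i\mathfrak p$ is skew-Hermitian. For $Z\in\mathfrak a+i\Omega$ and $k\exp Z\in naK_{\mathbb C}$ we have $\exp(2\mathrm{Ad}(k)Z)=na^2\theta(n)^{-1}$. So if $v$ is a $\theta(N)$-fixed unit vector of $\mathfrak a$-weight $-\lambda$, then
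$$(\exp(2\mathrm{Ad}(k)Z)v,v)=a(k\exp Z)^{-2\lambda}.\tag{1.2}$$
Each fundamental weight has a positive multiple $\lambda$ of this kind: let $v$ span the top exterior power of the nilradical of the opposite maximal parabolic subalgebra.

## 2. The real part

**Theorem 2.1.** *For $X\in\Omega^+$ one has $\mathcal R(X)\subseteq\mathcal C$ and $\mathrm{co}(c(X))\subseteq\mathcal W\mathcal R(X)\subseteq\mathrm{co}(\tilde c(X))$.*

We prepare the proof with three lemmas and a proposition.

**Lemma 2.2.** *For $X\in\Omega^+$ one has $c(X)\in\mathcal R(X)\subseteq\mathcal C$.*

**Proof.** For $Z=iX$ the operator in (1.2) is unitary. Hence all fundamental weights are non-negative on $\mathcal R(X)$, that is, $\mathcal R(X)\subseteq\mathcal C$.

For $\beta\in\mathcal B$ choose an $\mathfrak{sl}_2$-triple $(\beta^\vee,E_\beta,-\theta E_\beta)$ with $E_\beta\in\mathfrak g^\beta$. These triples commute with each other and with $X^\perp=X-\frac12\sum\beta(X)\beta^\vee$. A product $k$ of rotations in the corresponding subgroups fixes $X^\perp$ and sends each $\beta^\vee$ to $E_\beta-\theta E_\beta$. In $\mathrm{SL}(2,\mathbb C)$, for $|t|<\pi/2$,
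$$\exp\begin{pmatrix}0&it\\ it&0\end{pmatrix}=\begin{pmatrix}1&i\tan t\\0&1\end{pmatrix}\begin{pmatrix}1/\cos t&0\\0&\cos t\end{pmatrix}\begin{pmatrix}1&0\\ i\tan t&1\end{pmatrix}.$$
Taking $t=\beta(X)$ gives $\log a(k\exp(iX))=c(X)+iX^\perp$. The branch of the logarithm is fixed by continuity in $X$. ∎

**Lemma 2.3.** *Let $G$ have real rank one, with simple root $\alpha$. For $z\in\Xi$ put $b(k)=\alpha(\operatorname{Re}\log a(kz))$, $k\in K$. Then*
$$-\max b\le\min b\le0.$$

**Proof.** Write $z=g\exp(iX)K_{\mathbb C}$. By (1.1) and Lemma 2.2 we have $b(k)\ge\alpha(\log a(kg))$. By Kostant's theorem the right side ranges over a symmetric interval. This gives the first inequality.

Suppose that $\varepsilon=\min b>0$. The function $\Phi(s)=\int_Ka(kz)^{\rho+s\alpha}dk$ is entire, of exponential type, and even. It is $O(e^{-\varepsilon|s|})$ as $s\to-\infty$, and hence on all of $\mathbb R$. Its Fourier transform is therefore real analytic. By the Paley–Wiener theorem that transform also has compact support, so $\Phi=0$. But $\Phi(s)=1$ when $s\alpha=-\rho$, a contradiction. ∎

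**Proposition 2.4.** *Let $z\in\Xi$ and $\mathcal R=\operatorname{Re}\log a(Kz)$. If $r\in\mathcal R$, then $\mathrm{co}(r)\cap\mathfrak a^+\subseteq\mathcal R$.*

**Proof.** For a simple root $\alpha$, let $G_\alpha=N_\alpha\exp(\mathbb R\alpha^\vee)K_\alpha$ be the associated subgroup of real rank one. It centralizes $\ker\alpha$. Moreover $N=N'\rtimes N_\alpha$, with $N'$ normalized by $G_\alpha$.

For $y\in\Xi$ decompose $n(y)=n'n_\alpha$ accordingly. Write $\log a(y)=H'(y)+H_\alpha(y)$ in $(\ker\alpha)_{\mathbb C}\oplus\mathbb C\alpha^\vee$, and put
$$q(y)=n_\alpha\exp(H_\alpha(y))K_{\alpha,\mathbb C}\in G_{\alpha,\mathbb C}/K_{\alpha,\mathbb C}.$$
For $g\in G_\alpha$ we have
$$gy=(gn'g^{-1})\exp(H'(y))\cdot g\,n_\alpha\exp(H_\alpha(y))K_{\mathbb C}.$$
If $g$ is close to $1$, we can decompose $g\,n_\alpha\exp(H_\alpha(y))$ in the open Iwasawa cell of $G_{\alpha,\mathbb C}$. This shows $q(gy)=gq(y)$ and $H'(gy)=H'(y)$. Since $y$ is arbitrary and $G_\alpha$ is connected, these identities hold for all $g\in G_\alpha$.

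Thus $q(\Xi)$ is a connected $G_\alpha$-invariant subset of that cell, and it contains the base point. So it lies in the crown of $G_\alpha$. By continuity, $H_\alpha(y)$ is the Iwasawa projection of $q(y)$.

Now let $r=\operatorname{Re}\log a(kz)$. Then $\operatorname{Re}\log a(K_\alpha kz)\subseteq\mathcal R$ is a segment through $r$ in the direction $\alpha^\vee$. Lemma 2.3, applied to $q(kz)$, yields:

(a) If $\alpha(r)<0$, then the reflected point $s_\alpha r$ lies in $\mathcal R$.

(b) If $\alpha(r)>0$, then $r-\varepsilon\alpha^\vee\in\mathcal R$ for all small $\varepsilon>0$.

By (a), the dominant conjugate of $r$ lies in $\mathcal R$. So for $p\in\mathrm{co}(r)\cap\mathfrak a^+$, the compact set $\mathcal R\cap(p+\mathcal C)$ is non-empty. Let $r'$ minimize $\rho$ on it, and write $r'-p=\sum t_\alpha\alpha^\vee$ over the simple roots, with $t_\alpha\ge0$.

Suppose $r'\ne p$. Pairing this sum with $r'-p$ produces an $\alpha$ with $t_\alpha>0$ and $\alpha(r')>\alpha(p)\ge0$. Then (b) contradicts minimality. Hence $p=r'\in\mathcal R$. ∎

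**Lemma 2.5.** *If $X\in\Omega^+$, $r\in\mathcal R(X)$ and $\lambda\in\mathfrak a^*$ is dominant, then $\lambda(r)\le\lambda(\tilde c(X))$.*

**Proof.** We may assume $X\neq0$ and $\lambda\ne0$. Put $X_0=X/\gamma(X)$ and $m=\frac12\lambda(X_0-w_0X_0)>0$. For $k\in K$ the function
$$\psi(\zeta)=\lambda(\log a(k\exp(\zeta X_0)))$$
is holomorphic on the strip $|\operatorname{Im}\zeta|<\pi/2$ and real on $\mathbb R$. By (1.1) and (1), $\operatorname{Im}\psi(s+i\tau)$ lies between $\tau\lambda(w_0X_0)$ and $\tau\lambda(X_0)$. So $\chi(\zeta)=\frac12(\psi(\zeta)+\psi(-\zeta))$ satisfies $|\operatorname{Im}\chi|<m\pi/2$.

The map $\cosh$ identifies the strip modulo $\pm1$ with the right half-plane. Therefore $e^{\chi(\zeta)/m}=F(\cosh\zeta)$, where $F$ is a holomorphic self-map of that half-plane with $F(1)=1$. The Schwarz–Pick lemma gives
$$\operatorname{Re}\psi(i\tau)=\chi(i\tau)=m\log F(\cos\tau)\le mf(\tau).$$
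Now take $\tau=\gamma(X)$. ∎

**Proof of Theorem 2.1.** Lemma 2.2 and Proposition 2.4 give $\mathcal R(X)\subseteq\mathcal C$ and $\mathrm{co}(c(X))\subseteq\mathcal W\mathcal R(X)$. The dominant conjugate of any $r\in\mathcal R(X)$ lies in $\mathcal R(X)$ by Proposition 2.4. It therefore lies in $\mathrm{co}(\tilde c(X))$ by Lemma 2.5. ∎

## 3. The classical groups

**Theorem 3.1.** *Let $G$ be classical, of type $G_2$, or of real rank one, and let $X\in\Omega^+$. Then for all dominant $\lambda$,*
$$2\lambda(r)\le\sum_{\beta\in\mathcal B}\lambda(\beta^\vee)f(\beta(X))\qquad(r\in\mathcal R(X)).\tag{3.1}$$
*Consequently $\mathcal W\mathcal R(X)=\mathrm{co}(c(X))$.*

We translate (3.1) into lower bounds for minors of unitary matrices. These are relatives of the Bloomfield–Watson inequality [BlWa75]. Most of the work is needed for the orthogonal groups.

For a Hermitian matrix $Y$ and a subspace $V\subseteq\mathbb C^M$, put
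$$D(Y,V)=-\log|\det(e^{2iY})_V|=\sum_jf(\Theta_j).$$
Here $(\cdot)_V$ denotes compression to $V$, and $\Theta_1\ge\Theta_2\ge\dots$ are the principal angles between $V$ and $e^{2iY}V$.

Suppose that $V$ is an $NA$-stable subspace of a $G_{\mathbb C}$-module, and let $\lambda$ be the trace of $\mathfrak a$ on $V$. Complementary principal minors of a unitary matrix have equal modulus. So (1.2), applied to the top exterior power of $V^\perp$, gives
$$D(\mathrm{Ad}(k)X,V)=2\lambda(\operatorname{Re}\log a(k\exp(iX))).\tag{3.2}$$

For decreasing sequences of equal length, $y\prec_wy'$ means that each partial sum of $y$ is at most the corresponding one of $y'$. It implies $\sum h(y_j)\le\sum h(y'_j)$ for every increasing convex $h$. We pad with zeros where needed.

We realize $\mathrm{SO}(2n,\mathbb C)$ on $\mathbb C^n\oplus\mathbb C^n$ with the quadratic form $(v,v')\mapsto v^Tv'$, and take for $K$ its unitary elements. We identify $x\in\mathbb R^n$ with $\mathrm{diag}(x,-x)\in\mathfrak a$, and write
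$$s_j=x_{2j-1}+x_{2j}.$$

The angle estimate behind (i) in the next lemma is due to Massey, Stojanoff and Zárate [MSZ21].

**Lemma 3.2.** (i) *Let $Y$ have eigenvalues $x_1\ge\dots\ge x_M$ with $x_1-x_M<\pi/2$, and let $\ell=\min(\dim V,\dim V^\perp)$. Then*
$$D(Y,V)\le\sum_{j\le\ell}f(x_j-x_{M+1-j}).$$

(ii) *Let $G=\mathrm{SO}(2n,\mathbb C)$, $x\in\Omega^+$, $Y\in\mathrm{Ad}(K)x$ and $V=\mathbb C^n\oplus0$. Then*
$$D(Y,V)\le2\sum_{j\le n/2}f(s_j).$$

**Proof.** Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the block $V\to V^\perp$ of $Y$. By [QZL05], the sum $d_m$ of the $m$ largest principal angles is a unitarily invariant metric on the Grassmannian. Hence
$$d_m(V,e^{2iY}V)\le\lim_{l\to\infty}l\,d_m(V,e^{2iY/l}V)=2(\sigma_1+\dots+\sigma_m).$$
That is, $\Theta\prec_w2\sigma$. Since $f$ is increasing and convex, it remains to bound $\sigma$.

(i) Let $Z_m$ be the Hermitian matrix which interchanges the two vectors in each of the first $m$ pairs of singular vectors, and vanishes on their orthogonal complement. Its non-zero eigenvalues are $\pm1$, each $m$ times. Thus
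$$2\sum_{j\le m}\sigma_j=\mathrm{tr}(YZ_m)\le\sum_{j\le m}(x_j-x_{M+1-j}).$$

(ii) The block is skew-symmetric. After conjugation by $\mathrm U(n)\subseteq K$, it is a direct sum of matrices $y_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $y_1\ge y_2\ge\dots\ge0$, and a zero if $n$ is odd. So $\sigma=(y_1,y_1,y_2,y_2,\dots)$.

Let $Z_m\in\mathfrak p$ be the off-diagonal element of the same shape with coefficients $(1^m,0,\dots)$. As in Lemma 2.2, it is $K$-conjugate to $\sum_{j\le m}(e_{2j-1}+e_{2j})^\vee$. Kostant's linear theorem gives
$$4\sum_{j\le m}y_j=\mathrm{tr}(YZ_m)\le2\sum_{j\le m}s_j.$$
Hence $2\sigma\prec_w(s_1,s_1,s_2,s_2,\dots)$. ∎

Interchanging the last basis vectors of the two copies of $\mathbb C^n$ normalizes $K$ and changes the sign of $x_n$. So (ii) holds for the other standard maximal isotropic subspace with $-x_n$ in place of $x_n$.

We shall twice use the three lines theorem in the following form. Let $U$ be open and convex, and let $\psi$ be plurisubharmonic on $\mathbb R^n+iU$ and bounded above over each compact subset of $U$. Then $\sup_y\psi(y+ix)$ is a convex function of $x$.

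Let $U=\{x\in\mathbb R^n:x_i-x_j<\pi/2\text{ for all }i,j\}$, and write $e^{2ix}$ for the diagonal $n\times n$ matrix with entries $e^{2ix_j}$. If $B$ is an $n\times m$ matrix of rank $m$ and $x\in U$, the numerical range of $B^*e^{2ix}B$ avoids $0$. Let $\phi_x(B)$ be the branch of $\arg\det(B^*e^{2ix}B)$ on $U$ which vanishes at $x=0$. It depends only on the column space of $B$.

**Lemma 3.3.** *Let $\pi/2>x_1\ge\dots\ge x_n=0$ and $S_m=x_1+\dots+x_m$. Let $B,B'$ be $n\times m$ matrices of rank $m<n$.*

(i) *One has $\phi_x(B)\le2S_m$.*

(ii) *If $\det(B^TB')=0$, then $\phi_x(B)+\phi_x(B')\le2(S_{m-1}+S_{m+1})$.*

**Proof.** Remove the trace of $x$, and apply (1) and (1.2) to $\mathrm{SL}(n,\mathbb C)$. This shows, for any $x\in U$, that $\phi_x(B)/2$ lies between the smallest and the largest sum of $m$ coordinates of $x$. In particular (i) holds.

For (ii), consider the pluriharmonic function
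$$\operatorname{Im}\big[\log\det(B^*e^{2z}B)-\log\det(B'^*e^{-2z}B')\big]$$
on $\mathbb R^n+iU$. At $z=y+ix$ it equals $\phi_x(e^yB)+\phi_x(e^{-y}B')$, so it is bounded over compact subsets of $U$. Moreover $(e^yB)^T(e^{-y}B')=B^TB'$. By the three lines theorem, the supremum of $\phi_x(B)+\phi_x(B')$ over all pairs as in (ii) is convex in $x$.

The asserted bound is linear in $x$, and $x$ is a convex combination of the vectors $t(1^l,0^{n-l})$ with $t=x_1$. So it suffices to treat these vectors. For $l\ne m$ we have $S_{m-1}+S_{m+1}=2S_m$, and (i) applies.

Let $l=m$. We may take the columns of $B$, and those of $B'$, orthonormal. Let $B_1$ consist of the first $m$ rows of $B$ and $B_2$ of the others, and likewise for $B'$. Then $\phi_x(B)=\sum_j\vartheta(p_j)$, where the $p_j\in[0,1]$ are the eigenvalues of $B_1^*B_1$ and
$$\vartheta(p)=\arg(1-p+pe^{2it})\in[0,2t].$$
The function $\vartheta$ is increasing, and $\vartheta(p)+\vartheta(1-p)=2t$.

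Let $p,p'$ be the least eigenvalues of $B_1^*B_1$ and $B_1'^*B'_1$. Since $B_1^TB_1'+B_2^TB_2'$ is singular, the least singular value of the first summand is at most the norm of the second. This gives $pp'\le(1-p)(1-p')$, that is, $p+p'\le1$. Hence $\vartheta(p)+\vartheta(p')\le2t$. The other $2m-2$ terms are each at most $2t$, so the total is at most $2t(2m-1)=2(S_{m-1}+S_{m+1})$. ∎

**Proposition 3.4.** *Let $Y\in i\,\mathfrak{so}(M,\mathbb R)$. Let $x_1\ge x_2\ge\dots$ be its positive eigenvalues followed by zeros, and assume $x_1+x_2<\pi/2$. If $V\subseteq\mathbb C^M$ is isotropic of dimension $\ell\geq1$, then*
$$D(Y,V)\le2\sum_{j\le\ell/2}f(s_j)+\begin{cases}0,&\ell\text{ even},\\ f(x_\ell+x_{\ell+1})+f(x_\ell-x_{\ell+1}),&\ell\text{ odd}.\end{cases}$$

**Proof.** Adding zero rows and columns and changing the basis, we may work in $G=\mathrm{SO}(2n,\mathbb C)$ with $n>2\ell$, $Y=x$ and $x_n=0$. The group $K$ is transitive on isotropic $\ell$-planes. With $\lambda=e_1+\dots+e_\ell$, formula (3.2) gives
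$$u(x):=\max_VD(x,V)=2\max\lambda(\mathcal R(x))\qquad(x\in\Omega).$$

*Step 1: a first bound.* By Proposition 2.4, $\lambda$ attains its maximum on $\mathcal R(x)$ at a dominant point $r$. There $\lambda(r)\le r_1+\dots+r_{n-1}+|r_n|$. So (3.2) and the two versions of Lemma 3.2(ii) give
$$u(x)\le2\sum_{j\le n/2}f(s_j)\qquad(x\in\Omega^+,\ x_n=0).\tag{3.3}$$

*Step 2: making the small eigenvalues equal.* By (1.2), $-\lambda(\log a(k\exp y))$ is half the logarithm of a positive combination of exponentials in $y\in\mathfrak a$. It is therefore convex, and
$$y+ix\mapsto\lambda\big(\operatorname{Re}\log a(k\exp(y+ix))-\log a(k\exp y)\big)$$
is plurisubharmonic. By (1.1), its supremum over $y$ and $k$ is $u(x)/2$. So $u$ is convex by the three lines theorem. It is also invariant under all sign changes of coordinates, because $\mathrm O(2n)$ preserves the set of isotropic $\ell$-planes.

Put $t=x_{\ell+1}$ and
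$$x'=(x_1-t,\dots,x_\ell-t,0,\dots,0),\qquad x''=x'+t(1,\dots,1).$$
Both lie in $\Omega^+$. Since $x$ is a convex combination of sign changes of $x''$, we have $u(x)\le u(x'')$. The numbers $s'_j$ attached to $x'$ equal $s_j-2t$ for $j\le\lceil\ell/2\rceil$, and vanish for larger $j$.

*Step 3: a majorization.* Let the columns of $\binom B{B'}$ be an orthonormal basis of $V$. Isotropy means that $B^TB'$ is skew-symmetric. As $n>2\ell$, both $B$ and $B'$ have rank $\ell$ for generic $V$, and by continuity we may assume this. Put
$$P=B^*e^{2ix'}B,\qquad Q=B'^*e^{-2ix'}B'.$$
Each eigenvalue of $Q^{-1}P$ has the form $(Pw,w)/(Qw,w)$. So it is non-zero, with argument in $[0,4x_1']\subseteq[0,2\pi)$. Write the eigenvalues as $\mu_j=e^{2(y_j+i\delta_j)}$, with $y_j$ real and $2x_1'\ge\delta_1\ge\dots\ge\delta_\ell\ge0$. We claim that
$$(\delta_1,\dots,\delta_\ell)\prec_w(s_1',s_1',s_2',s_2',\dots)\quad(\ell\text{ entries}).\tag{3.4}$$

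We compress to an invariant subspace, a device familiar from the theory of sectorial matrices (cf. [WCKQ20]). For $m\le\ell$, choose an $\ell\times m$ matrix $L$ of rank $m$ with $PL=QLT$, where $T$ has eigenvalues $\mu_1,\dots,\mu_m$. Then $T=(L^*QL)^{-1}L^*PL$.

Keep $L$ fixed and replace $x'$ by $\tau x'$, $0\le\tau\le1$. The eigenvalues of $(L^*QL)^{-1}L^*PL$ stay in the same sector, so the sum of their arguments is continuous in $\tau$. It vanishes at $\tau=0$. Hence
$$2(\delta_1+\dots+\delta_m)=\phi_{x'}(BL)+\phi_{x'}(B'L).$$
For even $m$, apply Lemma 3.3(i). For odd $m$, the skew-symmetric matrix $(BL)^TB'L$ is singular, so Lemma 3.3(ii) applies. This proves (3.4).

*Step 4: conclusion.* The compressions defining $D(x',V)$ and $D(x'',V)$ are $P+Q$ and $e^{2it}P+e^{-2it}Q$. We have
$$|e^{2it}\mu_j+e^{-2it}|^2=4|\mu_j|\big(\sinh^2y_j+\cos^2(\delta_j+2t)\big).$$
By (3.4), $\delta_j+2t\le s_1<\pi/2$. With $h(\delta)=f(\delta+2t)-f(\delta)$ we obtain
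$$D(x'',V)-D(x',V)=\frac12\sum_j\log\frac{\sinh^2y_j+\cos^2\delta_j}{\sinh^2y_j+\cos^2(\delta_j+2t)}\le\sum_jh(\delta_j).$$
Since $f'$ and $f''$ increase on $[0,\pi/2)$, the function $h$ is increasing and convex on $[0,s_1']$. Now (3.4), together with (3.3) for $x'$, gives
$$u(x)\le u(x'')\le2\sum_{j\le\lceil\ell/2\rceil}f(s_j')+\sum_{j=1}^{\ell}\big(f(s_{\lceil j/2\rceil})-f(s'_{\lceil j/2\rceil})\big).$$
This is the asserted bound, because $s'_{(\ell+1)/2}=x_\ell-x_{\ell+1}$ when $\ell$ is odd. ∎

**Proof of Theorem 3.1.** In real rank one $c=\tilde c$, and Lemma 2.5 gives (3.1). In the other cases it suffices to check (3.1) for one positive multiple of each fundamental weight.

We use the standard module. Its non-zero $\mathfrak a$-weights are the $e_j$ or the $\pm e_j$, with a common multiplicity $d\in\{1,2\}$. Put $x_j=e_j(X)$ and $\lambda_\ell=e_1+\dots+e_\ell$. Let $V_\ell$ be the sum of the weight spaces for $e_1,\dots,e_\ell$. For $r=\operatorname{Re}\log a(k\exp(iX))$, formula (3.2) reads
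$$D(\mathrm{Ad}(k)X,V_\ell)=2d\,\lambda_\ell(r).$$

- *$\mathfrak{sl}(n,\mathbb F)$ with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$.* Here $\mathcal B=\{e_j-e_{n+1-j}:j\le n/2\}$. Lemma 3.2(i) gives $2\lambda_\ell(r)\le\sum_{j\le\min(\ell,n-\ell)}f(x_j-x_{n+1-j})$, which is (3.1).

- *$\mathfrak{sp}(n,\mathbb R)$, $\mathfrak{sp}(n,\mathbb C)$, $\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$, $\mathfrak{so}^*(2m)$.* Here $\Sigma$ has type $C$ or $BC$, and $\mathcal B=\{2e_j\}$. Lemma 3.2(i) gives $2\lambda_\ell(r)\le\sum_{j\le\ell}f(2x_j)$, which is (3.1).

- *$\mathfrak{so}(p,q)$, $\mathfrak{so}(M,\mathbb C)$.* Here $d=1$ and $\Sigma$ has type $B_n$ or $D_n$. The cascade consists of the $e_{2j-1}\pm e_{2j}$, together with $e_n$ in type $B_n$ with $n$ odd. In a suitable orthonormal basis $i\mathfrak p$ acts by real skew-symmetric matrices, and $V_\ell$ is isotropic. Proposition 3.4 is then (3.1) for $\lambda_\ell$, where $\ell\le n$ in type $B_n$ and $\ell\le n-2$ in type $D_n$. The weights $\lambda_{n-1}\pm e_n$ of $D_n$ are covered by the two versions of Lemma 3.2(ii).

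- *Type $G_2$, split or complex.* The seven-dimensional module is orthogonal, with weights $0,\pm e_1,\pm e_2,\pm(e_1-e_2)$. We have $\mathcal B=\{e_1+e_2,\,e_1-e_2\}$. The fundamental weights $\lambda_1,\lambda_2$ take the values $(1,1)$ and $(2,0)$ on the corresponding coroots. So Proposition 3.4 with $\ell=1,2$ is (3.1).

By (3.1), every dominant element of $\mathcal R(X)$ lies in $\mathrm{co}(c(X))$. Proposition 2.4 then gives $\mathcal W\mathcal R(X)\subseteq\mathrm{co}(c(X))$, and Theorem 2.1 gives the reverse inclusion. ∎

Theorems 2.1 and 3.1 together prove Theorem A.

**Remark 3.5.** The set $\mathcal R(X)$ itself need not be convex. Take $G=\mathrm{SL}(4,\mathbb R)$ and $X=(x,0,0,-x)$ with $0<x<\pi/4$. By (3.2), $\lambda_2(r)=0$ holds exactly when $\mathrm{Ad}(k)X$ preserves $V_2$. So this hyperplane meets $\mathcal R(X)$ in the points $\frac12(p,-p,q,-q)$ with $(p,q)$ in the non-convex set
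$$[0,f(x)]^2\ \cup\ \big([0,f(2x)]\times\{0\}\big)\ \cup\ \big(\{0\}\times[0,f(2x)]\big).$$

## 4. The imaginary part

In this section $G$ is arbitrary. Define $I(Y)=\operatorname{Im}\log a(\exp(iY))$ for $Y\in\hat\Omega$. Theorem B is the following statement.

**Theorem 4.1.** *There is an analytic diffeomorphism $\Psi$ of $\hat\Omega$ which preserves the $K$-orbits and satisfies $I\circ\Psi=p_{\mathfrak a}$.*

Let $\langle\cdot,\cdot\rangle$ be the complex bilinear Killing form. Subscripts $\mathfrak k,\mathfrak p$ denote Cartan components. For $Y\in\hat\Omega$ and $H\in\mathfrak a$, put $z=\exp(iY)K_{\mathbb C}$ and
$$\zeta=\mathrm{Ad}(n(z))H=\xi+i\eta,\qquad\xi\in H+\mathfrak n,\quad\eta\in\mathfrak n.$$

As in [GiKr02, Lemma 2.2], for $W\in\mathfrak g_{\mathbb C}$ the derivative of $\log a(\exp(tW)z)$ at $t=0$ is the $\mathfrak a_{\mathbb C}$-component of $\mathrm{Ad}(n(z)a(z))^{-1}W$ along $\mathfrak k_{\mathbb C}+\mathfrak n_{\mathbb C}$. Its pairing with $H$ is $\langle W,\zeta\rangle$. Taking $W=Z\in\mathfrak k$ and $W=iY$, we get
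$$\langle H,dI_Y([Z,Y])\rangle=\langle Z,\eta_{\mathfrak k}\rangle,\qquad\langle H,dI_Y(Y)\rangle=\langle Y,\xi\rangle.\tag{4.1}$$
The same formula gives $dI_0=p_{\mathfrak a}$.

**Lemma 4.2.** *There are analytic maps $T:\hat\Omega\to\mathrm{Hom}(\mathfrak k,\mathfrak n)$ and $Q:\hat\Omega\to\mathrm{End}(\mathfrak k)$ such that, for all $Y$ and $H$,*
$$\xi-H=T(Y)[Y,H],\qquad[Y,H]=Q(Y)\eta_{\mathfrak k}.$$

**Proof.** Put $y=\mathrm{ad}\,Y$. Its spectrum lies in $(-\pi/2,\pi/2)$. From $\exp(iY)\in n(z)a(z)K_{\mathbb C}$ we obtain
$$e^{-iy}\zeta\in\mathrm{Ad}(K_{\mathbb C})H\subseteq\mathfrak p_{\mathbb C}.\tag{4.2}$$

The map $L_Y:\mathfrak n_{\mathbb C}\to\mathfrak k_{\mathbb C}$, $W\mapsto(e^{-iy}W)_{\mathfrak k}$, is injective. Indeed, $L_YW=0$ means $W=-e^{2iy}\theta W$. Since $\exp(2iY)=na^2\theta(n)^{-1}$, this forces $\mathrm{Ad}(n)^{-1}W\in\mathfrak n_{\mathbb C}\cap\theta\mathfrak n_{\mathbb C}=0$.

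So $L_Y$ has the left inverse $(L_Y^*L_Y)^{-1}L_Y^*$, which is analytic in $Y$. By (4.2),
$$L_Y(\zeta-H)=i\sin(y)H=i\,\frac{\sin y}{y}\,[Y,H].$$
Applying the left inverse and taking real parts defines $T$.

Next, the vanishing of the $\mathfrak k_{\mathbb C}$-component in (4.2) means
$$\xi_{\mathfrak k}=-\tan(y)\,\eta_{\mathfrak p},\qquad\sin(y)\,\xi_{\mathfrak p}=\cos(y)\,\eta_{\mathfrak k}.$$
Since $\mathfrak n\cap\mathfrak p=0$, there is a linear map $J:\mathfrak k\to\mathfrak p$ with $JW_{\mathfrak k}=W_{\mathfrak p}$ for all $W\in\mathfrak n$. Then $\eta_{\mathfrak p}=J\eta_{\mathfrak k}$ and $H=\xi_{\mathfrak p}-J\xi_{\mathfrak k}$. Therefore
$$[Y,H]=\big(y\cot y+y\,J\tan(y)\,J\big)\eta_{\mathfrak k}.$$
The operator in brackets is analytic on $\hat\Omega$, and we take it as $Q(Y)$. ∎

**Proposition 4.3.** *There is an analytic map $Z:\hat\Omega\to\mathfrak k$ with $Z(0)=0$ and*
$$dI_Y([Z(Y),Y])=I(Y)-dI_Y(Y).$$

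**Proof.** By (4.1) and Lemma 4.2,
$$\frac d{dt}\langle H,I(tY)\rangle=\langle Y,\,H+tT(tY)[Y,H]\rangle.$$
Put $S(Y)=\int_0^1tT(tY)\,dt-T(Y)$. Integrating over $[0,1]$ and subtracting the value at $t=1$ gives
$$\langle H,I(Y)-dI_Y(Y)\rangle=\langle Y,S(Y)[Y,H]\rangle=\langle Y,S(Y)Q(Y)\eta_{\mathfrak k}\rangle.$$
Define $Z(Y)\in\mathfrak k$ by $\langle Z(Y),W\rangle=\langle Y,S(Y)Q(Y)W\rangle$ for all $W\in\mathfrak k$. It is analytic, vanishes at $0$, and does not depend on $H$. The first identity in (4.1) now gives the claim. ∎

**Proof of Theorem 4.1.** Following Duistermaat, put $I_t(Y)=I(tY)/t$ and $Z_t(Y)=Z(tY)/t$. Both are analytic on $[0,1]\times\hat\Omega$, and $I_0=p_{\mathfrak a}$. Proposition 4.3 at the point $tY$ says
$$\partial_tI_t(Y)+(dI_t)_Y([Z_t(Y),Y])=0.$$
The time-dependent vector field $Y\mapsto[Z_t(Y),Y]$ is tangent to the $K$-orbits, which are compact. So its flow $\Psi_t$ exists for $0\le t\le1$ and consists of analytic diffeomorphisms preserving these orbits. The last equation shows that $I_t\circ\Psi_t$ does not depend on $t$. Take $\Psi=\Psi_1$. ∎

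## 5. Applications

Theorem A determines the growth of $a$ at the boundary of the crown.

**Proposition 5.1.** *Let $X\in\Omega^+$. For every $G$,*
$$\max_{k\in K,\ \alpha\in\Sigma}|a(k\exp(iX))^\alpha|=\frac1{\cos\gamma(X)}.$$
*For $G$ as in Theorem 3.1 and every dominant $\lambda$,*
$$\max_{k\in K}|a(k\exp(iX))^{2\lambda}|=\prod_{\beta\in\mathcal B}(\cos\beta(X))^{-\lambda(\beta^\vee)}.$$

**Proof.** The element $\tilde c(X)$ is dominant, and $\gamma(\tilde c(X))=\gamma(c(X))=f(\gamma(X))$. So the upper bounds follow from Theorem 2.1 and from (3.1), respectively. Both are attained, by Lemma 2.2. ∎

In particular, the optimal exponent for the $A$-component in [Si24, Th. 2] is $1$.

Finally, let $\omega\subseteq\Omega$ be non-empty, open, convex and $\mathcal W$-invariant, and put $\hat\omega=\mathrm{Ad}(K)\omega$.

**Theorem 5.2.** *There is an $N$-equivariant analytic diffeomorphism $N\times\mathfrak a\times\hat\omega\to\Xi(\omega)$ under which $\log a$ becomes*
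$$(n,H,Y)\mapsto H+ip_{\mathfrak a}(Y).$$

**Proof.** We have $\Xi(\omega)\cong G\times_K\hat\omega\cong NA\times\hat\omega$, and $\Psi$ preserves $\hat\omega$. Put $z_Y=\exp(i\Psi(Y))K_{\mathbb C}$. Then
$$(n,H,Y)\mapsto n\exp\big(H-\operatorname{Re}\log a(z_Y)\big)\,z_Y$$
is an analytic diffeomorphism. The formula for $\log a$ follows from (1.1) and Theorem 4.1. ∎

**Proof of Theorem C.** By Kostant's linear theorem, $Y\in\hat\omega$ holds if and only if $p_{\mathfrak a}(\mathrm{Ad}(K)Y)\subseteq\omega$. So $\hat\omega$ is open and convex. By Theorem 5.2, each fiber of $a$ is the product of $N$ with a non-empty open convex subset of an affine space of dimension $\dim N$. This proves the first assertion.

An $N$-invariant holomorphic function is annihilated by $\mathfrak n_{\mathbb C}$. The fibers of $a$ are connected open subsets of $N_{\mathbb C}$-orbits, so the function is constant on each of them. Since $a$ is a surjective holomorphic submersion, the function descends holomorphically to $A\exp(i\omega)$. The converse is clear. ∎
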